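\documentclass[11pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\logstar}{\log^\star}
\DeclareMathOperator{\sep}{sep}

\title{Separating path systems from a vertex ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A family of paths in a graph is \emph{strongly-separating} if, given distinct edges $e$ and $f$, one of its members passes through $e$ and misses $f$. We give a short proof that $4n$ paths suffice for every graph on $n$ vertices. The proof orders the vertices by depth-first search, builds the paths greedily, and uses no outside results. It implies Letzter's bound of $O(n \logstar n)$ and the bound of $19n$ due to Bonamy--Botler--Dross--Naia--Skokan, and it improves on the recent bound of $7.75n$ due to Cranston--Noyman--Yu.
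\end{abstract}

\section{Introduction} \label{sec:intro}

Let $G$ be a graph. We say that a path \emph{separates} an edge $e$ from an edge $f$ if it contains $e$ and does not contain $f$. A \emph{strongly-separating path system} for $G$ is a family of paths in $G$ in which each edge is separated from each other edge by some member. Write $\sep(n)$ for the least $k$ such that all $n$-vertex graphs have such a system with at most $k$ paths.

Separating systems of sets go back to R\'enyi \cite{renyi}, and the version for paths was raised by Katona in 2013. Falgas-Ravry--Kittipassorn--Kor\'andi--Letzter--Narayanan \cite{fkkln}, working with a weaker notion of separation, and Balogh--Csaba--Martin--Pluh\'ar \cite{bcmp} conjectured that linearly many paths are always enough. Lov\'asz's theorem on path decompositions \cite{lovasz} gives $\sep(n) = O(n \log n)$, and Letzter \cite{letzter} used sublinear expanders to prove that $\sep(n) = O(n \logstar n)$, where $\logstar$ is the iterated logarithm.

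The conjecture was settled by Bonamy--Botler--Dross--Naia--Skokan \cite{bbdns}, who showed that $\sep(n) \le 19n$. Theirs is the simplest earlier proof that we know of. It uses P\'osa rotations to find a set $S$ that has at most $2|S|$ neighbours and lies, together with them, on one path. The edges at $S$ are then separated by routing nested matchings along this path and adding a path decomposition, and induction is applied to $G - S$. Within the same framework, and using further covering and separation theorems, Liu--Xu--Yang \cite{lxy} reduced the constant to $10$ and Cranston--Noyman--Yu \cite{cny} reduced it to $7.75$.

Here we give a more direct argument, which also yields a smaller constant.

\begin{theorem} \label{thm:main}
We have $\sep(n) \le 4n$ for all $n \ge 1$. In particular, $\sep(n) = O(n \logstar n)$.
\end{theorem}

The proof needs no expanders, no rotations, no path decomposition theorem and no passage to subgraphs. We fix one ordering of the vertices and read off all the paths from it.

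Several of the ideas have precedents. Ordering the vertices and using two families of paths, one of which follows nested edges, is an idea from \cite{bbdns}. The spirals in Section~\ref{sec:spirals} are the zigzag paths of Perles, and the rule of extending a zigzag by the closest available neighbour appears in F\"uredi--Jiang--Kostochka--Mubayi--Verstra\"ete \cite{fjkmv}, where Perles's argument is presented and generalised. The ordering comes from the usual depth-first search (see \cite{tarjan}). Finally, the way we join alternate pieces in Claim~\ref{claim:two-paths} resembles the treatment of distance classes along a fixed path in \cite{lxy}.

\section{Proof overview} \label{sec:overview}

\subsection{The strategy}

Place the vertices on a line, and call two edges \emph{nested} if both ends of one lie strictly between the ends of the other. For any placement, $2n$ paths that spiral outwards separate all pairs of edges that are not nested. To deal with the nested pairs, it is enough to cover the edges by paths that contain no nested pair. For this we use $n$ walks that zigzag from left to right. These walks may repeat vertices, but if the vertices are placed according to a depth-first search, then each walk can be replaced by two paths.

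We deduce the theorem from two lemmas in Section~\ref{sec:lemmas}, and prove the lemmas in Sections~\ref{sec:spirals} and~\ref{sec:ladders}.

\subsection{Notation}

Graphs are finite and simple, and a single vertex counts as a path. Let $G$ be a graph on the vertex set $[n] = \{1, \ldots, n\}$. We write $N[v]$ for the set consisting of $v$ and its neighbours. The \emph{span} of an edge $xy$ with $x < y$ is the interval $[x,y]$. Two edges are \emph{nested} if they can be written as $xy$ and $x'y'$ with $x < x' < y' < y$. A path is \emph{increasing} if it visits its vertices in increasing order, and $u \preceq v$ means that $G$ has an increasing path from $u$ to $v$. The relation $\preceq$ is reflexive and transitive, and $u \preceq v$ implies $u \le v$.

\section{Main lemmas} \label{sec:lemmas}

The first lemma holds for every ordering of the vertices.

\begin{lemma} \label{lem:non-nested}
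Every graph on the vertex set $[n]$ has a family of at most $2n$ paths such that, whenever $e$ and $f$ are distinct edges that are not nested, some path in the family separates $e$ from $f$.
\end{lemma}

In the second lemma we choose the ordering.

\begin{lemma} \label{lem:nested}
The vertices of every $n$-vertex graph can be labelled $1, \ldots, n$ so that its edges are covered by at most $2n$ paths, none of which contains two nested edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label the vertices as in Lemma~\ref{lem:nested}, and take the at most $4n$ paths given by the two lemmas. Let $e$ and $f$ be distinct edges. If they are nested, then a path from Lemma~\ref{lem:nested} that covers $e$ misses $f$. If they are not, then a path from Lemma~\ref{lem:non-nested} separates $e$ from $f$.
\end{proof}

\section{Proof of Lemma~\ref{lem:non-nested}: separating non-nested edges} \label{sec:spirals}

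A \emph{spiral} is formed as follows. Choose a starting vertex and an initial direction, left or right, and take steps in the two directions alternately. A step to the right goes to the smallest neighbour of the current vertex that is larger than all vertices visited so far. A step to the left goes to the largest neighbour that is smaller than all of them. Stop when the next step is impossible.

There are at most $2n$ spirals, and each of them is a path. After each step, the ends of the edge just used are the smallest and the largest vertices visited so far. Hence, along a spiral, the span of each edge properly contains the spans of all earlier edges.

\begin{claim} \label{claim:spirals}
For every edge $xy$, some spiral steps from $x$ to $y$.
\end{claim}

\begin{proof}
We use induction on $|y-x|$, and assume by symmetry that $x < y$. If $x$ has no neighbour strictly between $x$ and $y$, take the spiral that starts at $x$ and first steps to the right. Otherwise, let $z$ be the largest such neighbour. By induction, some spiral steps from $z$ to $x$. At that moment $z$ is the largest vertex it has visited, so its next step is to $y$.
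\end{proof}

Let $e$ and $f$ be distinct edges that are not nested. By Claim~\ref{claim:spirals}, there are two spirals that traverse $e$ in opposite directions. Suppose that both contain $f$. Then one of the spans of $e$ and $f$ contains the other, and since the edges are not nested, they share a vertex $v$. The spiral that traverses $e$ towards $v$ uses $f$ just after $e$, and the other spiral uses $f$ just before $e$. So each of the two spans properly contains the other, which is absurd. Thus one of these spirals separates $e$ from $f$. \qed

\section{Proof of Lemma~\ref{lem:nested}: separating nested edges} \label{sec:ladders}

\paragraph{Step 1: the labelling.}
Assign the labels $n, n-1, \ldots, 1$ in this order. At each stage, take the smallest labelled vertex that has an unlabelled neighbour, and give the next label to one such neighbour. If there is no such vertex, give the next label to any unlabelled vertex. This is depth-first search, and we need just one of its properties:
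\begin{equation} \label{eqn:dfs}
\text{if $xy$ is an edge and $x \le z < y$, then $z \preceq y$.}
\end{equation}
Indeed, just before the label $z$ was assigned, $y$ was labelled and its neighbour $x$ was not. So $z$ was chosen as a neighbour of some $w$ with $z < w \le y$. If $w < y$, repeat the argument with $w$ in place of $z$, and continue until $y$ is reached.

\paragraph{Step 2: covering the edges by $n$ ladders.}
Given a vertex $v$, put $x_0 = 0$ and $y_0 = v$, and for $i = 1, 2, \ldots$ define
\begin{equation*}
x_i = \min\{x \in N[y_{i-1}] : x > x_{i-1}\}, \qquad
y_i = \min\{y \in N[x_i] : y > y_{i-1}\},
\end{equation*}
stopping when the second set is empty. Inductively we have $x_{i-1} < y_{i-1}$, so the first set contains $y_{i-1}$, and
\begin{equation} \label{eqn:ladder}
x_{i-1} < x_i \le y_{i-1} < y_i.
\end{equation}
In particular, $x_iy_i$ is an edge. We call the resulting sequence of edges $x_1y_1, \ldots, x_ky_k$, which may be empty, the \emph{ladder} of $v$. (In the complete graph, it consists of the edges $xy$ with $y - x = v$.) By \eqref{eqn:dfs} and \eqref{eqn:ladder},
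\begin{equation} \label{eqn:chain}
y_1 \preceq y_2 \preceq \dots \preceq y_k.
\end{equation}

\begin{claim} \label{claim:ladders}
Every edge belongs to a ladder.
\end{claim}

\begin{proof}
Let $xy$ be an edge with $x < y$; we use induction on $y$. Let $y'$ be the largest element of $N[x]$ below $y$, so that $x \le y' < y$ and $x \in N[y']$. If $x$ is the smallest element of $N[y']$, then $xy$ is the first edge in the ladder of $y'$. Otherwise, let $x'$ be the largest element of $N[y']$ below $x$. Then $x' < x \le y'$, so $x'y'$ is an edge, and by induction it belongs to a ladder. By the choice of $x'$ and $y'$, the next edge of that ladder is $xy$.
\end{proof}

\paragraph{Step 3: covering a ladder by two paths.}
Call a path \emph{good} if it starts at its smallest vertex, ends at its largest vertex, and contains no two nested edges. Increasing paths are good. Also, if one good path ends at $v$ and another starts at $v$, then their concatenation is a good path, because the first lies in $[1,v]$ and the second lies in $[v,n]$.

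\begin{claim} \label{claim:two-paths}
The edges of any ladder can be covered by at most two good paths.
\end{claim}

\begin{proof}
Let $x_1y_1, \ldots, x_ky_k$ be a non-empty ladder. Read the sequence $x_1, y_1, x_2, y_2, \ldots, x_k, y_k$ from left to right, and cut it into pieces $W_1, \ldots, W_m$ by the following rule. If the current piece begins with $x_a, y_a$, then the next piece begins at the first later term $x_i$ that satisfies $y_a \preceq x_i$, if there is one. Note that the two ends of each edge of the ladder are consecutive in some piece.

We first check that each piece $x_a, y_a, \ldots, x_b, y_b$ is a good path. Every $y_i$ in the piece satisfies $y_a \preceq y_i$, by \eqref{eqn:chain}. No $x_i$ in the piece satisfies $y_a \preceq x_i$, by the cutting rule and because $x_a < y_a$. Since the sequences $(x_i)$ and $(y_i)$ are strictly increasing, it follows that the vertices of the piece are distinct. Consecutive ones are therefore adjacent, so the piece is a path. By \eqref{eqn:ladder}, its smallest vertex is $x_a$ and its largest vertex is $y_b$. The spans of its edges are, in order,
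\begin{equation*}
[x_a, y_a],\ [x_{a+1}, y_a],\ [x_{a+1}, y_{a+1}],\ \ldots,\ [x_b, y_b].
\end{equation*}
Neither endpoint ever decreases along this list, so no two of these edges are nested.

Now let $j \le m-2$. Suppose that $W_j$ ends at $y_b$, so that $W_{j+1}$ begins with $x_{b+1}, y_{b+1}$, and suppose that $W_{j+2}$ begins at $x_c$. By \eqref{eqn:chain} and the cutting rule,
\begin{equation*}
y_b \preceq y_{b+1} \preceq x_c.
\end{equation*}
So there is an increasing path from the end of $W_j$ to the start of $W_{j+2}$. Using these paths, we concatenate $W_1, W_3, \ldots$ into one good path, and $W_2, W_4, \ldots$ (if $m \ge 2$) into another.
\end{proof}

There are $n$ ladders, so Claims~\ref{claim:ladders} and~\ref{claim:two-paths} show that at most $2n$ good paths cover all the edges. \qed

\section{Conclusion} \label{sec:conc}

Bonamy--Botler--Dross--Naia--Skokan \cite{bbdns} asked whether $\sep(n) \le 2n$. For bipartite graphs, spirals alone give this bound.

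\begin{proposition}
Every bipartite graph on $n$ vertices has a strongly-separating path system of size at most $2n$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the two parts, and order the vertices so that $A$ precedes $B$. A spiral has no edges if it starts in $A$ with initial direction left, or in $B$ with initial direction right. So at most $n$ spirals have an edge. Take these spirals, together with the corresponding ones for the ordering in which $B$ is reversed. No two edges are nested in both orderings, so by Section~\ref{sec:spirals} these paths separate each edge from each other edge.
\end{proof}

For general graphs we leave this question open. A disjoint union of copies of $K_4$ needs $5n/4$ paths (see \cite{lxy}), so the least constant $c$ such that $\sep(n) \le cn$ for all $n$ lies between $5/4$ and $4$.

\end{document}
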